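# Strong Gaussian approximation of the outlier eigenvector of a spiked Wigner matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\hat v$ be the top eigenvector of $\theta vv^*+W$, where $\theta>1$ and $W$ is a generalized Wigner matrix, and let $\mu=\max_k|v_k|$. Chen and Kunisky proved that the law of one entry of $n\hat v\hat v^*$ is universal when $\mu\le n^{-1/2+\nu}$ with $\nu<1/20$. We couple all $n$ coordinates of $\sqrt n(\hat v-\sqrt{1-\theta^{-2}}\,v)$ simultaneously to explicit independent Gaussians. For nondegenerate noise, the error in each coordinate is $O(\mu\log(2+1/\mu))$ in every $L^p$. The condition $\mu\to0$ is necessary, and the rate is optimal up to the logarithm. For arbitrary $v$, a coupling holds after one explicit non-universal term is removed. We also show that the Chen–Kunisky theorem, in its full generality, holds for every $\nu<1/4$ and fails at $\nu=1/4$.

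## 1. Setting and results

### 1.1 The model

As in [CK], we treat $L$ possibly dependent matrices together. Fix $\mathbb F_1,\dots,\mathbb F_L\in\{\mathbb R,\mathbb C\}$ and let $\mathbb A=\mathbb F_1\times\dots\times\mathbb F_L$, with componentwise multiplication and conjugation. Write $x^{[r]}$ for the components of $x$. Give $\mathbb A$ the real inner product $\langle x,y\rangle=\sum_r\operatorname{Re}(\overline{x^{[r]}}y^{[r]})$, and extend it to $\mathbb A^n$. Euclidean norms are written $|\cdot|$, operator norms $\|\cdot\|$, and $L^p$ norms $\|\cdot\|_p$. On a first reading one may take $\mathbb A=\mathbb R$.

Let $W\in\mathbb A^{n\times n}$ satisfy $W_{ji}=\overline{W_{ij}}$. Our standing assumptions are:

* **(A1)** The entries $W_{ij}$, $i\le j$, are independent and centered, and $\|W_{ij}\|_p\le K_pn^{-1/2}$ for all $p<\infty$.
* **(A2)** $\big|\sum_j\mathbb E|W^{[r]}_{ij}|^2-1\big|\le Kn^{-1/2}$ for all $i,r$.

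Some statements also use nondegeneracy:

* **(ND)** $\operatorname{Cov}(W_{ij})\succeq (Kn)^{-1}I_{\mathbb A}$ for $i\ne j$.

For one real matrix, (ND) is the usual lower bound on the variances.

Fix $\theta>1$. Let $v\in\mathbb A^n$ be deterministic, with each $v^{[r]}$ a unit vector. Let $\hat v^{[r]}\in\mathbb F_r^n$ be a unit top eigenvector of $\theta v^{[r]}v^{[r]*}+W^{[r]}$, chosen so that $v^{[r]*}\hat v^{[r]}\ge0$. Put
$$\rho=\sqrt{1-\theta^{-2}},\qquad a=\rho\sqrt n\,v,\qquad \mu=\max_k|v_k|.$$
For $x>0$ write $x_*=x\log(2+1/x)$.

Let $T_{ik}$ be the linear map on symmetric real-linear operators on $\mathbb A$ defined by $T_{ik}(xx^\top)=\operatorname{Cov}(W_{ik}x)$. The covariances of our Gaussians are the unique solution (Lemma 5) of
$$\Sigma_i=\theta^{-2}\sum_kT_{ik}(a_ka_k^\top+\Sigma_k),\qquad i\in[n].\tag{1}$$
They depend on $W$ only through its second moments. For one real matrix with variance matrix $\mathsf S$, the solution is $(\Sigma_i)_i=\rho^2(\theta^2-\mathsf S)^{-1}\mathsf S\,(nv_k^2)_k$. For $B\subset[n]$, let $\Sigma_i^B$ be the right side of (1) with the sum restricted to $k\notin B$.

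Constants may depend on $\theta,L,K,(K_p)$, and on fixed exponents and test functions. They never depend on $n,v,B$ or on indices. We always take $n$ larger than such a constant.

### 1.2 Previous results

To my knowledge, the best known entrywise result for this model is due to Chen and Kunisky [CK, Theorem 1.4]. They consider generalized Wigner tuples with sub-Weibull entries, a subclass of (A1)–(A2), and assume $\mu\le Cn^{-1/2+\nu}$ with $\nu<1/20$. For $\phi\in C_b^5$ and any $\gamma>0$, they show that $\mathbb E\phi(n\hat v_i\overline{\hat v_j})$ is determined by the second moments of $W$ up to $O(n^{-1/2+10\nu+\gamma})$.

For nearly constant variances, they deduce a Gaussian formula for expected entrywise averages [CK, Theorem 1.8], leaving concentration open. They couple the whole eigenvector to a Gaussian vector only for GOE and GUE noise, using rotation invariance [CK, Lemma 4.9].

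Other related results are as follows.

* Qualitative universality of empirical averages is known for spectrally initialized message passing [CL].
* Non-universality of the overlap for localized spikes is proved in [CDM].
* Limit laws for finitely many projections are known in rectangular and covariance models [BDW, BDWW], and for diverging spikes [FFHL, BCH].
* A Gumbel law for Gaussian matrix denoising is proved in [CC].
* For matrices without a spike, Gumbel laws appear in [BBS, Os, BL], and [BL] proves joint normality of $n^{1/4-\gamma}$ coordinates for smooth entry laws. These results concern non-outlier eigenvectors, which we do not treat.

### 1.3 New results

The main theorem makes no delocalization assumption. The set $B$ is meant to contain the large coordinates of $v$, if there are any.

**Theorem 1 (coupling of the whole eigenvector).** Assume (A1)–(A2). Let $B\subsetneq[n]$ be deterministic, and set
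$$\varepsilon=\max_{k\notin B}|v_k|+\sqrt{(|B|+1)/n}.$$
On an extension of the probability space there are independent $G_i\sim N(0,\Sigma_i^B)$, $i\notin B$, jointly independent of $W_B=(W_{jk})_{j\in[n],k\in B}$, such that
$$\sqrt n\,\hat v_i=a_i+\theta^{-1}\sum_{k\in B}W_{ik}a_k+G_i+\mathcal R_i\qquad\text{for all }i\notin B.$$
For every $p<\infty$, the remainders satisfy
$$\|\mathcal R_i\|_p\le C_p\min\Big\{\frac{\varepsilon_*}{\lambda_{\min}(\Sigma_i^B)},\ \varepsilon_*^{1/3}\Big\}.$$
If (ND) holds and $|B|\le n/2$, then $\|\mathcal R_i\|_p\le C_p\varepsilon_*$.

Taking $B=\emptyset$ gives a Gaussian approximation whenever $\mu\to0$, however slowly. Under (ND) it reads
$$\max_i\big\|\sqrt n(\hat v_i-\rho v_i)-G_i\big\|_p\le C_p\,\mu\log(2+1/\mu).\tag{2}$$
By Markov's inequality and a union bound, $\max_i|\mathcal R_i|\le n^\gamma\mu$ outside an event of probability $O(n^{-\infty})$, meaning smaller than every power of $n$.

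For a completely arbitrary $v$, take $B=\{k:|v_k|>n^{-1/4}\}$. Then $|B|\le L\sqrt n$, and under (ND) the error is $O(n^{-1/4}\log n)$.

The statistic $n\hat v_i\overline{\hat v_j}$ multiplies the fluctuations by the possibly large numbers $a_i,a_j$, so it has its own threshold.

**Theorem 2 (the sharp exponent in the Chen–Kunisky theorem).**

(a) Assume (A1)–(A2), and let $G_k\sim N(0,\Sigma_k)$ be independent. For every $\phi\in C_b^2(\mathbb A)$ and $\gamma>0$,
$$\max_{i,j}\Big|\mathbb E\phi(n\hat v_i\overline{\hat v_j})-\mathbb E\phi\big((a_i+G_i)\overline{(a_j+G_j)}\big)\Big|\le Cn^{1/2+\gamma}\mu^2.$$
Hence [CK, Theorem 1.4] holds for all $\nu<1/4$, with error $O(n^{-1/2+2\nu+\gamma})$.

(b) It fails at $\nu=1/4$, already for $L=1$. There are unit vectors $v\in\mathbb C^n$ with $\mu=n^{-1/4}$, and a function $\phi\in C_b^\infty$, such that $\mathbb E\phi(n\hat v_2\overline{\hat v_1})$ has different limits for real Gaussian and Rademacher noise.

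**Proposition 3 (optimality of (2)).** Let $\mathbb A=\mathbb R$. Let the variables $\sqrt nW_{ij}$, $i\le j$, be i.i.d. with a fixed centered law having variance one, all moments finite, and cumulants $\kappa_3,\kappa_4$. Then $\Sigma_i=\theta^{-2}$. If $v_i^2\le2/n$, which holds for at least half of the indices, every coupling with $g\sim N(0,1)$ satisfies
$$\big\|\sqrt n(\hat v_i-\rho v_i)-g/\theta\big\|_2\ge c\Big(\Big|\kappa_3\sum_kv_k^3\Big|+|\kappa_4|\sum_kv_k^4\Big)-Cn^{-1/2}.$$

So if $\kappa_4\ne0$, the condition $\mu\to0$ is necessary for every sequence of signals. If $\kappa_3\neq0$ and $v$ is constant on its support, the lower bound is $c\mu-Cn^{-1/2}$. This matches (2) up to the logarithm once $\mu\ge C'n^{-1/2}$.

Let $\mathsf C$ be the covariance of an element of $\mathbb A$ whose components are independent standard real or complex Gaussians. Call $W$ *flat* if $\|n\operatorname{Cov}(W_{ij})-\mathsf C\|\le Kn^{-1/2}$ for $i\ne j$. Together with (A1), flatness implies (A2) and (ND), with adjusted constants.

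**Corollary 4.**

(a) If $W$ is flat, (2) holds with $G_i=g_i/\theta$, where the $g_i\sim N(0,\mathsf C)$ are i.i.d.

(b) If also $\mathbb A=\mathbb R$ and $\mu\le n^{-c}$ for some $c>0$, then
$$\mathbb P\Big(\theta^2n\max_i|\hat v_i-\rho v_i|^2\le2\log n-\log\log n-\log\pi+x\Big)\to\exp(-e^{-x/2}).$$

(c) Assume (ND). Let $\psi:\mathbb A^2\to\mathbb R$ be bounded and Lipschitz, and put $\Psi(x)=n^{-2}\sum_{i,j}\psi(nv_i\overline{v_j},x_i\overline{x_j})$. Then
$$\|\Psi(\sqrt n\,\hat v)-\mathbb E\Psi(a+G)\|_p\le C_p\mu_*.$$
Moreover, the synchronization loss in [CK, Theorem 1.11] converges in probability to the limit of its mean.

**Method.** Transport bounds from score estimates along a Gaussian smoothing come from [OV, LNP]. Their combination with exchangeable pairs is due to Bonis [Bo]; see also [FK].

The obstacle here is that one integration by parts leaves an off-diagonal resolvent column whose Euclidean norm is of order one. We remove it by a second integration by parts in the same row of $W$, in the spirit of higher-order Stein kernels [Fa]. A dimension-free bound (Lemma 9) controls the resulting terms, and the second step costs only a logarithm.

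## 2. Preliminaries

Write $X=\mathcal O(x)$ if $\|\,|X|\,\|_p\le C_px$ for every $p<\infty$. Such bounds can be multiplied, summed and summed in squares, by the inequalities of Hölder and Minkowski. Put
$$b_k=|v_k|+n^{-1/2},\qquad\text{so that}\qquad\sum_kb_k^2\le C.$$

We use three standard consequences of Burkholder's inequality, for $p\ge2$.

* **(M1)** If the $X_k$ are conditionally independent and centered given some $\sigma$-field, then $\|\sum X_k\|_p\le C_p\|(\sum|X_k|^2)^{1/2}\|_p$.
* **(M2)** If $X$ is a function of $W$, and $X^e$ is its value after resampling the entry $e$, then $\|X-\mathbb EX\|_p\le C_p(\sum_e\|X^e-X\|_p^2)^{1/2}$.
* **(M3)** Let $w\in\mathbb C^n$ have independent centered entries of size $\mathcal O(n^{-1/2})$. If $x,M$ are independent of $w$ and $|x|,\|M\|\le C$, then $w^*x=\mathcal O(n^{-1/2})$ and $w^*Mw=\sum_kM_{kk}\mathbb E|w_k|^2+\mathcal O(n^{-1/2})$.

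For $x,y\in\mathbb A^n$ we write $x^*y=\sum_k\overline{x_k}y_k\in\mathbb A$, and apply (M3) componentwise.

**Lemma 5.** Equation (1) has a unique solution, and $0\preceq\Sigma_i\preceq CI$. A family solving (1) up to a uniform error $O(\eta)$ is within $O(\eta)$ of this solution. Under (ND), $\Sigma_i^B\succeq cI$ whenever $|B|\le n/2$.

*Proof.* Measure an operator $M$ on $\mathbb A$ by the largest norm of its blocks $M^{[rs]}$. We have
$$\|T_{ik}(M)^{[rs]}\|\le\tfrac12\big(\mathbb E|W_{ik}^{[r]}|^2+\mathbb E|W_{ik}^{[s]}|^2\big)\|M^{[rs]}\|.$$
So (1) is a contraction in the maximum norm over $i$, with ratio at most $\theta^{-2}(1+Kn^{-1/2})$. It preserves positivity. Its constant term is bounded because $\sum|a_k|^2\le Ln$. This proves the first two claims.

Under (ND), for $k\ne i$,
$$\langle\omega,T_{ik}(xx^\top)\omega\rangle=\mathbb E\langle\omega\bar x,W_{ik}\rangle^2\ge\frac1{Kn}\sum_r|\omega^{[r]}|^2|x^{[r]}|^2.$$
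By (1), $\Sigma_k\succeq\rho^2I/(2K)$ whenever $|v_k|^2\le1/2$, which excludes at most $2L$ indices. For the remaining $k\ne i$, the same inequality gives $T_{ik}(\Sigma_k)\succeq cI/n$. Sum over $k\notin B$. ∎

Put $\lambda=\theta+\theta^{-1}$, $\delta=(\lambda-2)/5$ and $\Omega=\{\|W\|\le2+\delta\}$. We claim that
$$\mathbb P(\Omega^c)=O(n^{-\infty}).\tag{3}$$
For one matrix satisfying (A1), with all variances comparable to $1/n$ and all row sums of variances equal to one, (3) holds for every fixed $\delta>0$ by [EKYY, Theorem 7.3].

To reduce to that case, take one component of $W$, with variances $s_{ij}$. Fix a small $\eta>0$ and put $d_i=1+\eta-\sum_js_{ij}$. Add an independent centered real symmetric Gaussian matrix $\tilde W$ with variances $d_id_j/\sum_kd_k$. The cited bound applies to $(W+\tilde W)/\sqrt{1+\eta}$. Jensen's inequality and Cauchy–Schwarz give
$$\mathbb E(\|W\|-2-\delta/2)_+\le\mathbb E(\|W+\tilde W\|-2-\delta/2)_+=O(n^{-\infty}),$$
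and (3) follows.

## 3. Resolvent estimates

Let $R(z)=(z-W)^{-1}$ on $\Omega$, and let $R(z)=0$ otherwise. Let $W^{(i)}$ be the minor without row and column $i$. Let $R^{(i)}(z)$ be its resolvent, padded with zeros, and set to zero if $\|W^{(i)}\|>2+\delta$. For $|z|\ge2+2\delta$ both matrices have norm at most $1/\delta$. Non-real $z$ is used only for one component at a time, viewed as a complex matrix.

Let $w$ be column $i$ of $W$ with its $i$th entry replaced by zero. On $\Omega$, the Schur complement formulas give
$$\begin{aligned}R_{ii}&=(z-W_{ii}-w^*R^{(i)}w)^{-1},\\ (Rx)_i&=R_{ii}\,(x_i+w^*R^{(i)}x),\\ Rx&=R^{(i)}x+(e_i+R^{(i)}w)\,(Rx)_i.\end{aligned}\tag{4}$$
All variables to which we apply such identities are $\mathcal O(n^C)$. By (3), their failure off $\Omega$ contributes $\mathcal O(n^{-\infty})$, which we omit.

Let $m(z)=(z-\sqrt{z^2-4})/2$ be the Cauchy transform of the semicircle law. It satisfies $1/m=z-m$, $m(\lambda)=1/\theta$ and $-m'(\lambda)=(\rho\theta)^{-2}$. Also $|m(z)|\le m(2+2\delta)<1$ for $|z|\ge2+2\delta$.

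The next lemma is the isotropic law outside the spectrum. We prove it because we need a version with no factor $n^\gamma$.

**Lemma 6.** For each component of $W$, uniformly in $|z|\ge2+2\delta$ and deterministic unit vectors $x,y\in\mathbb C^n$,
$$(R(z)y)_i=\mathcal O(|y_i|+n^{-1/2}),\qquad x^*R(z)y=m(z)x^*y+\mathcal O(n^{-1/2}).$$

*Proof.* The first bound follows from (4) and (M3). Put $\tilde x_j=|x_j|+n^{-1/2}$, and define $\tilde y_j$ likewise. Resampling $e=\{j,l\}$ changes $x^*Ry$ by
$$x^*R(W^e-W)R^ey=\mathcal O\big(n^{-1/2}(\tilde x_j\tilde y_l+\tilde x_l\tilde y_j)\big).$$
Hence $x^*Ry-\mathbb Ex^*Ry=\mathcal O(n^{-1/2})$ by (M2). It remains to compute the mean.

Put $m_i=\mathbb ER_{ii}$ and $\eta_i=W_{ii}+w^*R^{(i)}w-m$. Then (4) gives $R_{ii}=m+mR_{ii}\eta_i$. It also gives $R_{kk}-R^{(i)}_{kk}=\mathcal O(1/n)$ for $k\ne i$. By (M3), (A2) and the concentration just proved,
$$\eta_i=\sum_ks_{ik}(m_k-m)+\mathcal O(n^{-1/2}).$$
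Thus $\Lambda(z)=\max_i|m_i-m|$ satisfies $\Lambda\le|m|(|m|+\Lambda)\Lambda+Cn^{-1/2}$.

For a small constant $c$, the bound $\Lambda\le c$ therefore implies $\Lambda\le C'n^{-1/2}$. Since $\Lambda$ is continuous and vanishes at infinity, $\Lambda\le C'n^{-1/2}$ throughout the domain. Consequently $\eta_i=\mathcal O(n^{-1/2})$ and $R_{ii}=m+m^2\eta_i+\mathcal O(1/n)$.

Let $y'=R^{(i)}y$. By independence, $\mathbb Ew^*y'=0$ and
$$\mathbb E[\eta_iw^*y']=\sum_k\mathbb E[|w_k|^2\overline{w_k}]\;\mathbb E[R^{(i)}_{kk}y'_k]=O(1/n),$$
where we used $\sum|y_k'|\le C\sqrt n$. So (4) gives $\mathbb E(Ry)_i=m_iy_i+O(1/n)$. Hence $|\mathbb ERy-my|\le Cn^{-1/2}$. ∎

From now on $R=R(\lambda)$ and $R^{(i)}=R^{(i)}(\lambda)$. Define
$$u=\theta Ra,\qquad u^{(i)}=\theta R^{(i)}a,\qquad\xi_{ik}=\theta^{-1}W_{ik}u_k^{(i)},\qquad S_i=\sum_k\xi_{ik}.$$
We have $|u|,|u^{(i)}|\le C\sqrt n$ and $u_i^{(i)}=0$. Given $W^{(i)}$, the variables $\xi_{ik}$ are independent and centered.

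**Lemma 7.**

(a) $S_i=\mathcal O(1)$ and $u_i=a_i+S_i+\mathcal O(b_i)$. In particular $u_i=\mathcal O(\sqrt n\,b_i)$.

(b) $|u-u^{(i)}|=\mathcal O(\sqrt n\,b_i)$. For $k\ne i$, we have $u_k^{(i)}=u_k+\mathcal O(b_i)=a_k+\mathcal O(1)$.

(c) $\sqrt n\,\hat v_i=u_i+\mathcal O(b_i)$.

*Proof.* By (4), $u_i=\theta R_{ii}(a_i+S_i)$ and $u-u^{(i)}=(e_i+R^{(i)}w)u_i$. Parts (a) and (b) follow from (M3), the bound $|w|=\mathcal O(1)$, and $\theta R_{ii}=1+\mathcal O(n^{-1/2})$.

For (c), fix a component and put $m_v(z)=v^*R(z)v$. Apply Lemma 6 and Cauchy's formula on the circle $|z-\lambda|=3\delta$. With $I=[\lambda-\delta,\lambda+\delta]$, this gives
$$\Gamma:=\sup_I(|m_v-m|+|m_v'-m'|)=\mathcal O(n^{-1/2}),\qquad\Gamma_i:=\sup_{z\in I}|(R'(z)v)_i|=\mathcal O(b_i).$$

For a small constant $c$, the event $\Omega\cap\{\Gamma\le c\}$ has probability $1-O(n^{-\infty})$. On it, the equation $m_v=1/\theta$ has a root $\hat\lambda\in I$ with $|\hat\lambda-\lambda|\le C\Gamma$. Then $R(\hat\lambda)v$ is an eigenvector of $\theta vv^*+W$ with eigenvalue $\hat\lambda$, and its overlap with $v$ is positive. By interlacing, $\hat\lambda$ is the simple top eigenvalue.

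Since $|R(\hat\lambda)v|^2=-m_v'(\hat\lambda)=(\rho\theta)^{-2}+O(\Gamma)$, we obtain
$$\hat v_i=(\rho\theta+O(\Gamma))\big((Rv)_i+O(\Gamma\Gamma_i)\big).$$
This proves (c). ∎

**Lemma 8.** For every $B$ and $i$,
$$\hat\Sigma_i^B:=\operatorname{Cov}\Big(\sum_{k\notin B}\xi_{ik}\,\Big|\,W^{(i)}\Big)=\Sigma_i^B+\mathcal O(n^{-1/2}+b_i^2).$$

*Proof.* We have $\hat\Sigma_i^B=\theta^{-2}\sum_{k\notin B}T_{ik}(u_k^{(i)}u_k^{(i)\top})$. Each entry of this operator has the form $Q(u^{(i)})$, where $Q(x)=n^{-1}\langle x,Px\rangle$. Here $P=\bigoplus_kP_k$, and the $P_k$ are deterministic, uniformly bounded symmetric operators on $\mathbb A$.

By (4), Lemma 7 and (M3),
$$Q(u)-Q(u^{(i)})=\frac2n\langle w^*R^{(i)}Pu^{(i)},u_i\rangle+\mathcal O(b_i^2)=\mathcal O(b_i^2).$$

Next we show that $Q(u)$ concentrates. The vector $Pu^{(j)}$ depends only on $W^{(j)}$ and has zero $j$th entry. So (4) and (M3) give $(RPu^{(j)})_j=\mathcal O(1)$. By Lemma 7(b), $(RPu)_j=\mathcal O(\sqrt n\,b_j)$.

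By the resolvent identity, resampling the entry $\{j,l\}$ changes $u$ by $\Delta=R(e_j\alpha+e_l\beta)$, where $\alpha=\mathcal O(b_l)$ and $\beta=\mathcal O(b_j)$. It therefore changes $Q(u)$ by
$$\frac2n\langle(RPu)_j,\alpha\rangle+\frac2n\langle(RPu)_l,\beta\rangle+Q(\Delta)=\mathcal O(n^{-1/2}b_jb_l).$$
Now (M2) gives $Q(u)=\mathbb EQ(u)+\mathcal O(n^{-1/2})$. We have shown that
$$\hat\Sigma_i^B=\bar\Sigma_i^B+\mathcal O(n^{-1/2}+b_i^2),\qquad\bar\Sigma_i^B:=\theta^{-2}\sum_{k\notin B}T_{ik}(\mathbb Eu_ku_k^\top).\tag{5}$$

By Lemma 7(a), the identity $\mathbb ES_k=0$, and (5) with $B=\emptyset$,
$$\mathbb Eu_ku_k^\top=a_ka_k^\top+\bar\Sigma_k^\emptyset+O(\sqrt n\,b_k^2).$$
Since $\|T_{ik}\|\le C/n$, the family $(\bar\Sigma_i^\emptyset)$ solves (1) up to $O(n^{-1/2})$. Lemma 5 gives $\bar\Sigma_k^\emptyset=\Sigma_k+O(n^{-1/2})$. Substituting back yields $\bar\Sigma_i^B=\Sigma_i^B+O(n^{-1/2})$. ∎

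## 4. An approximate Gaussian integration by parts

Let $Z$ be a standard Gaussian vector in the real Euclidean space $\mathbb A^n$, independent of everything else. Fix $p\ge2$ and $q=p/(p-1)$. Constants below do not depend on $t$.

**Lemma 9.** Let $f:\mathbb A^n\to\mathbb R$ be bounded and measurable, and let $t>0$. Put $h(x)=\mathbb Ef(x+\sqrt tZ)$ and $\mathcal M(x)=\|f(x+\sqrt tZ)\|_q$. Then $|h|\le\mathcal M$ and $|\nabla h|\le C_pt^{-1/2}\mathcal M$.

Moreover, let $M$ be an operator on $\mathbb A^n$, let $y_k\in\mathbb A$, and let $\Delta_k\in\mathbb A^n$ satisfy $|\Delta_k|\le\sqrt t$. Then
$$\Big|\sum_k\langle Me_ky_k,\nabla h(x+\Delta_k)-\nabla h(x)\rangle\Big|\le\frac{C_p\|M\|}t\Big(\sum_k|y_k|^2|\Delta_k|^2\Big)^{1/2}\mathcal M(x).\tag{6}$$

*Proof.* The first two bounds follow from Hölder's inequality and the formula $\langle y,\nabla h(x)\rangle=t^{-1/2}\mathbb E[\langle y,Z\rangle f(x+\sqrt tZ)]$.

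For (6), write $\sqrt tZ=\tau(Z'+Z'')$, where $\tau=\sqrt{t/2}$ and $Z',Z''$ are independent standard Gaussians. Put
$$E_k=\exp\big(\langle\Delta_k,Z''\rangle/\tau-|\Delta_k|^2/(2\tau^2)\big).$$
Differentiate using $Z'$ and shift using $Z''$. The sum in (6) becomes
$$\tau^{-1}\,\mathbb E\Big[f(x+\sqrt tZ)\Big\langle Z',M\sum_ke_ky_k(E_k-1)\Big\rangle\Big].$$
Given $Z''$, the inner product is centered Gaussian with variance at most $\|M\|^2\sum|y_k|^2(E_k-1)^2$. Since $|\Delta_k|/\tau\le\sqrt2$, we have $\|E_k-1\|_p\le C_p|\Delta_k|/\tau$. The inequalities of Hölder and Minkowski give (6). ∎

Fix $B$ as in Theorem 1. Note that $b_k\le\varepsilon\le C$ for $k\notin B$. Define $F\in\mathbb A^n$ by
$$F_j=u_j-a_j-\theta^{-1}\sum_{k\in B}W_{jk}a_k.$$

**Proposition 10.** Let $f(x)=f(W_B,x)$ be bounded and measurable, let $t>0$, and let $h(x)=\mathbb E_Zf(x+\sqrt tZ)$. For $i\notin B$ and a unit vector $\omega\in\mathbb A$,
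$$\big|\mathbb E\langle\omega,\,F_ih(F)-\Sigma_i^B\nabla_ih(F)\rangle\big|\le C_p\,\varepsilon\,(1+t^{-1})\,\|f(F+\sqrt tZ)\|_q.\tag{7}$$
In addition,
$$\|\langle\omega,F_i\rangle\|_p\le C_p\big(\langle\omega,\Sigma_i^B\omega\rangle^{1/2}+\varepsilon^{1/2}\big).\tag{8}$$

*Proof.* Unless stated otherwise, sums run over $k\notin B\cup\{i\}$. Put $\ell=1+t^{-1/2}$ and $y=\Sigma_i^B\omega$. We use Lemma 9 with $W_B$ held fixed.

Call a term *negligible* if its absolute value is at most $\mathbb E[X\mathcal M(F)]$ for some $X=\mathcal O(\varepsilon\ell^2)$. By Hölder's inequality, negligible terms are bounded by the right side of (7). We write $\approx$ for equality up to negligible terms.

**Step 0: resampling and cutoffs.** By Lemma 7(b) and (M1),
$$\sum_{k\in B}W_{ik}(u_k^{(i)}-a_k)=\mathcal O\big(\sqrt{|B|/n}\big).$$
Lemma 7(a) therefore gives
$$F_i=\sum_k\xi_{ik}+\mathcal O(\varepsilon).\tag{9}$$

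Let $W'$ be an independent copy of $W$. Let $W^k$ be $W$ with the entries $(i,k)$ and $(k,i)$ taken from $W'$. Define $u^k,F^k,\Omega^k$ from $W^k$. Set
$$D_k=W'_{ik}-W_{ik},\qquad A_k=\theta^{-1}D_ku_k^{(i)},\qquad c_k=\langle\omega,A_k\rangle,\qquad\Delta_k=F^k-F=u^k-u.$$

We have $A_k=\mathcal O(b_k)$. Given $W^{(i)}$, the $A_k$ are independent and symmetric, and $\frac12\sum c_kA_k$ has mean $\hat\Sigma_i^B\omega$. Since $\sum b_k^4\le C\varepsilon^2$, Lemma 8 and (M1) give
$$\tfrac12\sum_kc_kA_k=y+\mathcal O(\varepsilon).\tag{10}$$
In particular $\frac12\sum c_k^2=\langle\omega,y\rangle+\mathcal O(\varepsilon)$. Also $\mathbb E[c_k\mid W]=-\langle\omega,\xi_{ik}\rangle$. So (8) follows from (9), Jensen's inequality and (M1).

On $\Omega\cap\Omega^k$, the resolvent identity gives
$$\Delta_k=Re_i\alpha_k+Re_k\beta_k,\qquad\alpha_k:=D_ku_k^k,\qquad\beta_k:=\overline{D_k}\,u_i^k.\tag{11}$$
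The matrix $W^k$ has the same law as $W$ and the same minor $W^{(i)}$. Lemma 7 thus gives
$$\alpha_k=\mathcal O(b_k),\qquad\alpha_k=\theta A_k+\mathcal O(\varepsilon n^{-1/2}),\qquad\beta_k=\mathcal O(\varepsilon),\qquad|\Delta_k|=\mathcal O(\varepsilon).\tag{12}$$

Define the cutoffs
$$\chi_k'=\mathbf 1\{|D_k||a_i|\le\delta\sqrt t/2\},\qquad\chi_k=\chi_k'\,\mathbf 1\{|\Delta_k|\le\sqrt t\}\,\mathbf 1_{\Omega\cap\Omega^k}.$$
On $\Omega\cap\Omega^k$ we have $|\Delta_k|\le\delta^{-1}|D_k||a_i|+\zeta_k$, where
$$\zeta_k=\delta^{-1}\big(|\alpha_k|+|D_k||u_i^k-a_i|\big)=\mathcal O(b_k).$$
On that event, $\chi_k'\ne\chi_k$ forces $2\zeta_k/\sqrt t>1$. Also $|D_k||a_i|=\mathcal O(\varepsilon)$. Hence
$$1-\chi_k'\le1-\chi_k=\mathcal O(\varepsilon\ell),\qquad\chi_k'-\chi_k=\mathcal O(b_k^2\ell^2).\tag{13}$$

Swapping $W_{ik}$ with $W'_{ik}$ preserves the joint law. It fixes $W_B$, $W^{(i)}$ and $\chi_k$, exchanges $F$ with $F^k$, and changes the sign of $D_k$. We call this the *swap symmetry*.

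**Step 1: the first integration by parts.** By (9),
$$\mathbb E\langle\omega,F_i\rangle h(F)\approx-\mathbb E\sum_kc_kh(F).$$
Given $W^{(i)}$, the variables $c_k(1-\chi_k')$ are independent and symmetric. Their sum is $\mathcal O(\varepsilon\ell)$ by (M1) and (13). Moreover,
$$\sum_k|c_k|(\chi_k'-\chi_k)=\mathcal O\Big(\ell^2\sum_kb_k^3\Big)=\mathcal O(\varepsilon\ell^2).$$
We may therefore insert $\chi_k$. The swap symmetry and (11) give
$$\begin{aligned}\mathbb E\langle\omega,F_i\rangle h(F)&\approx\frac12\,\mathbb E\sum_kc_k\chi_k\big(h(F^k)-h(F)\big)\\&=\frac12\int_0^1\mathbb E\sum_kc_k\chi_k\langle Re_i\alpha_k+Re_k\beta_k,\nabla h(F+s\Delta_k)\rangle\,ds.\end{aligned}$$

**Step 2: the main term.** Replace $\nabla h(F+s\Delta_k)$ by $\nabla h(F)$. Apply (6) to each $\alpha_k$ term separately, and to all the $\beta_k$ terms together. The error in the integrand is at most $C\mathcal M(F)$ times
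$$\frac1t\sum_k|c_k||\alpha_k||\Delta_k|+\frac1t\Big(\sum_kc_k^2|\beta_k|^2|\Delta_k|^2\Big)^{1/2}=\mathcal O(\varepsilon/t).$$
So this replacement is negligible. The remaining $\beta_k$ terms are also negligible, because
$$\Big|R\sum_ke_kc_k\chi_k\beta_k\Big|\le C\Big(\sum_kc_k^2|\beta_k|^2\Big)^{1/2}=\mathcal O(\varepsilon).$$

By (10), (12), (13) and $\sum b_k\le C\sqrt n$,
$$\tfrac12\sum_kc_k\chi_k\alpha_k=\theta y+\mathcal O(\varepsilon\ell).$$
By (4) and Lemma 6, $\theta Re_i=e_i+R^{(i)}w+\mathcal O(n^{-1/2})$ in Euclidean norm. We conclude that
$$\mathbb E\langle\omega,F_i\rangle h(F)\approx\mathbb E\langle y,\nabla_ih(F)\rangle+\mathbb E\langle R^{(i)}wy,\nabla h(F)\rangle.\tag{14}$$
The first term on the right is the one required in (7). It remains to show that the second is negligible.

**Step 3: the second integration by parts.** The part of $w$ supported on $B$ has norm $\mathcal O(\varepsilon)$, so its contribution is negligible. Put $V_k=R^{(i)}e_k\overline{D_k}\,y$. Since $\mathbb E[\overline{D_k}\mid W]=-w_k$,
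$$\mathbb E\langle R^{(i)}wy,\nabla h(F)\rangle\approx-\mathbb E\sum_k\langle V_k,\nabla h(F)\rangle.$$
We may again insert $\chi_k$, because
$$\Big|\sum_k(1-\chi_k)V_k\Big|\le C\Big(\sum_k(1-\chi_k)^2|D_k|^2\Big)^{1/2}=\mathcal O(\varepsilon\ell).$$
By the swap symmetry, what remains equals
$$\frac12\,\mathbb E\sum_k\chi_k\langle V_k,\nabla h(F+\Delta_k)-\nabla h(F)\rangle.$$
Apply (6) with $M=R^{(i)}$. The sum is at most $C\mathcal M(F)$ times
$$t^{-1}\Big(\sum_k|D_k|^2|\Delta_k|^2\Big)^{1/2}=\mathcal O(\varepsilon/t).$$
So the second term in (14) is negligible, and (7) follows. ∎

## 5. Proof of Theorem 1

By Lemma 7(c), it suffices to couple the $F_i$, $i\notin B$, to the required Gaussians.

**The flow.** Let $\pi_t$ be the conditional density of $F+\sqrt tZ$ given $W_B$. It is smooth and positive, and it solves the heat equation $\partial_t\pi_t=\frac12\operatorname{div}(\pi_t\nabla\log\pi_t)$. Its logarithmic Hessian is
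$$\nabla^2\log\pi_t(x)=t^{-2}\operatorname{Cov}(F\mid W_B,\ F+\sqrt tZ=x)-t^{-1}I.$$
Given $W_B$, the vector $F$ is bounded. So $\nabla\log\pi_t$ is globally Lipschitz, uniformly in $t\ge t_0:=\varepsilon^2$. The equation
$$\dot X_t=-\tfrac12\nabla\log\pi_t(X_t),\qquad X_{t_0}=F+\varepsilon Z,$$
therefore has a solution for all $t\ge t_0$. By the heat equation and Liouville's formula, its flow maps $\pi_{t_0}$ to $\pi_t$. Thus
$$(W_B,X_t)\overset d=(W_B,F+\sqrt tZ).\tag{15}$$

**The drift.** For $i\notin B$ define
$$d_{t,i}(x)=x_i+(\Sigma_i^B+t)\nabla_i\log\pi_t(x),\qquad Y_{t,i}=(\Sigma_i^B+t)^{-1/2}X_{t,i}.$$
Differentiation gives
$$\dot Y_{t,i}=-\tfrac12(\Sigma_i^B+t)^{-3/2}d_{t,i}(X_t).\tag{16}$$

Let $f,h$ be as in Proposition 10. By (15) and Gaussian integration by parts,
$$\mathbb E[f(X_t)\nabla_i\log\pi_t(X_t)]=-\mathbb E\nabla_ih(F),\qquad\mathbb E[f(X_t)X_{t,i}]=\mathbb E[F_ih(F)]+t\,\mathbb E\nabla_ih(F).$$
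Hence
$$\mathbb E[f(X_t)d_{t,i}(X_t)]=\mathbb E[F_ih(F)-\Sigma_i^B\nabla_ih(F)].$$
The variable $d_{t,i}(X_t)$ is a function of $(W_B,X_t)$. By (7) and $L^p$–$L^q$ duality,
$$\|d_{t,i}(X_t)\|_p\le C_p\varepsilon(1+t^{-1}).\tag{17}$$

**The Gaussian limit.** By (16) and (17), $Y_{t,i}$ converges in every $L^p$ to some $Y_i$ as $t\to\infty$. By (15), the family $(Y_i)_{i\notin B}$ is standard Gaussian and independent of $W_B$. Set $G_i=(\Sigma_i^B)^{1/2}Y_i$. This construction does not depend on $p$, and it serves all $i\notin B$ at once.

**The error.** Let $\omega$ be a unit eigenvector of $\Sigma_i^B$, with eigenvalue $\sigma^2\le C$. Then
$$\langle\omega,F_i-G_i\rangle=\sqrt{\sigma^2+\varepsilon^2}\,\langle\omega,Y_{t_0,i}-Y_i\rangle+\mathcal O(\varepsilon).$$
If $\sigma>0$, then (16) and (17) give
$$\begin{aligned}\|\langle\omega,F_i-G_i\rangle\|_p&\le C\varepsilon+C\varepsilon\sqrt{\sigma^2+\varepsilon^2}\int_{\varepsilon^2}^\infty\frac{1+t^{-1}}{(\sigma^2+t)^{3/2}}\,dt\\&\le C\varepsilon+C\varepsilon\int_{\varepsilon^2}^\infty\frac{dt}{t(\sigma^2+t)}\\&=C\varepsilon+\frac{C\varepsilon}{\sigma^2}\log\Big(1+\frac{\sigma^2}{\varepsilon^2}\Big)\le\frac{C\varepsilon_*}{\sigma^2}.\end{aligned}$$

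By (8), the same norm is also at most $C(\sigma+\sqrt\varepsilon)$. Use the first bound when $\sigma\ge\varepsilon_*^{1/3}$, and the second otherwise. In both cases the norm is at most $C\varepsilon_*^{1/3}$.

Summing over an eigenbasis of $\Sigma_i^B$ proves both bounds on $\mathcal R_i$. The statement under (ND) follows from Lemma 5. ∎

## 6. Proof of Theorem 2

### Part (a)

We use Zaitsev's theorem [Za, Theorem 1.1], in the coupling form given by the Strassen–Dudley theorem. It requires no nondegeneracy.

> Let $S$ be a sum of independent centered vectors in $\mathbb R^d$, each of norm at most $\beta$. For every $s>0$, one can couple $S$ to a centered Gaussian $\tilde G$ with the same covariance so that $\mathbb P(|S-\tilde G|>s)\le C_d\exp(-c_ds/\beta)$.

Put $N=\sqrt n\,\mu\ge1$. Since $\phi$ is bounded, we may assume $\sqrt n\mu^2\le1$. Lemma 8 then gives $\hat\Sigma_i^\emptyset=\Sigma_i+\mathcal O(n^{-1/2})$. Take the $G_k$ independent of $W$.

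Consider $C^2$ functions $\Phi$ on $\mathbb A^2$ that satisfy
$$|\nabla^l\Phi(x,y)|\le C(1+|x|+|y|)^l,\qquad l=0,1,2.$$
If both arguments are $\mathcal O(N)$, changing one by $\mathcal O(\mu)$ changes $\mathbb E\Phi$ by $O(N\mu)$.

**Replacing one coordinate.** Let $U=\mathcal O(N)$ be a function of $W^{(i)}$ and $(G_k)_{k\ne i}$. We claim that, for small $\gamma>0$,
$$|\mathbb E\Phi(a_i+S_i,U)-\mathbb E\Phi(a_i+G_i,U)|\le Cn^{3\gamma}N\mu.\tag{18}$$

Condition on $W^{(i)}$ and $U$. By Lemma 7, we may discard the event $\max_k|u_k^{(i)}|>n^\gamma N$, which has probability $O(n^{-\infty})$. Truncate each $W_{ik}$ at $n^{\gamma-1/2}$ and recenter it. This changes $S_i$ and its conditional covariance by $\mathcal O(n^{-\infty})$.

The summands are now bounded by $2n^{2\gamma}\mu$. Zaitsev's theorem with $s=n^{3\gamma}\mu$ replaces their sum by a conditionally Gaussian $\tilde G$, at cost $O(n^{3\gamma}N\mu)$. Its conditional covariance is $\tilde\Sigma=\Sigma_i+\mathcal O(n^{-1/2})$.

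By Gaussian interpolation, replacing $\tilde G$ by the independent $G_i$ costs
$$\frac12\Big|\int_0^1\mathbb E\operatorname{tr}\big[(\tilde\Sigma-\Sigma_i)\nabla_x^2\Phi(a_i+\sqrt s\,\tilde G+\sqrt{1-s}\,G_i,U)\big]ds\Big|\le Cn^{-1/2}N^2=CN\mu.$$
This proves (18).

**Conclusion.** For $i\ne j$, take $\Phi(x,y)=\phi(x\bar y)$ and replace its arguments successively:
$$\begin{aligned}(\sqrt n\hat v_i,\sqrt n\hat v_j)&\to(a_i+S_i,\,u_j^{(i)})\to(a_i+G_i,\,u_j^{(i)})\\&\to(a_i+G_i,\,a_j+S_j)\to(a_i+G_i,\,a_j+G_j).\end{aligned}$$
The first and third steps cost $O(N\mu)$ by Lemma 7. The second and fourth are instances of (18).

For $i=j$, use $\Phi(x,y)=\phi(x\bar x)$, Lemma 7 and one application of (18). Since $N\mu=\sqrt n\mu^2$ and $\gamma$ is arbitrary, part (a) follows.

### Part (b)

The example isolates one resolvent entry. Such entries are known to be non-universal [PRS]; we include the short argument needed here.

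Let $\mathbb A=\mathbb C$. Let $W$ be real symmetric, with $\sqrt nW_{ij}$, $i\le j$, i.i.d. copies of a standard Gaussian or Rademacher variable $X$. Take
$$v_1=n^{-1/4},\qquad v_2=0,\qquad v_3=\sqrt{-1}\,n^{-1/4},$$
and let the other coordinates be equal and positive, with $|v|=1$. Apart from the value of $\nu$, all hypotheses of [CK, Theorem 1.4] hold.

Since $R$ is real,
$$\operatorname{Im}u_j=\rho\theta n^{1/4}R_{j3}=\mathcal O(n^{-1/4}),\qquad j=1,2.$$
Also $u_1=\rho n^{1/4}+\mathcal O(1)$ and $u_2=\mathcal O(1)$. Lemma 7(c) and (4) give
$$\begin{aligned}\operatorname{Im}(n\hat v_2\overline{\hat v_1})&=\rho^2\theta\sqrt n\,R_{23}+\mathcal O(n^{-1/4})\\&=\rho^2\sum_k\sqrt n\,W_{2k}R^{(2)}_{k3}+\mathcal O(n^{-1/4}).\end{aligned}$$

By (4), $|R^{(2)}e_3-Re_3|=\mathcal O(n^{-1/2})$. By Lemma 6 and Cauchy's formula, $|Re_3|^2=-R_{33}'(\lambda)\to-m'(\lambda)$ in probability. So, in probability,
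$$R^{(2)}_{33}\to\theta^{-1},\qquad\max_{k\ne3}|R^{(2)}_{k3}|\to0,\qquad\sum_{k\ne3}(R^{(2)}_{k3})^2\to\tau^2:=\frac1{\theta^2-1}-\frac1{\theta^2}.$$
Lindeberg's theorem, conditionally on $W^{(2)}$, now yields
$$\operatorname{Im}(n\hat v_2\overline{\hat v_1})\Rightarrow\rho^2(X/\theta+\tau g),$$
where $g\sim N(0,1)$ is independent of $X$.

Take $\phi(z)=\cos\big(\pi\theta\operatorname{Im}z/(2\rho^2)\big)$. The limiting expectation is $e^{-\pi^2\theta^2\tau^2/8}\,\mathbb E\cos(\pi X/2)$. This is zero for Rademacher $X$ and positive for Gaussian $X$. ∎

## 7. Proofs of Proposition 3 and Corollary 4

**Proof of Proposition 3.** The constant family $\Sigma_i=\theta^{-2}$ solves (1). Put $U=\sqrt n(\hat v_i-\rho v_i)$ and $x_k=u_k^{(i)}/(\theta\sqrt n)$. Since $b_i\le Cn^{-1/2}$, Lemmas 7 and 8 give
$$U=\sum_k\sqrt n\,W_{ik}x_k+\mathcal O(n^{-1/2}),\qquad x_k=\frac\rho\theta v_k+\mathcal O(n^{-1/2}),\qquad\sum_kx_k^2=\theta^{-2}+\mathcal O(n^{-1/2}).$$
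For $l=3,4$ we have $x_k^l=(\rho v_k/\theta)^l+\mathcal O(n^{-1/2}b_k^2)$. Computing moments conditionally on $W^{(i)}$ gives
$$\mathbb EU^3=\kappa_3(\rho/\theta)^3\sum_kv_k^3+O(n^{-1/2}),$$
$$\mathbb EU^4=3\theta^{-4}+\kappa_4(\rho/\theta)^4\sum_kv_k^4+O(n^{-1/2}).$$
Since $U=\mathcal O(1)$, Cauchy–Schwarz gives $|\mathbb EU^l-\mathbb E(g/\theta)^l|\le C\|U-g/\theta\|_2$ for every coupling. The claim follows. ∎

**Proof of Corollary 4.**

(a) The map $T_{ik}$ depends linearly on $\operatorname{Cov}(W_{ik})$. When that covariance equals $\mathsf C/n$,
$$T_{ik}(M)=n^{-1}\bigoplus_r(\operatorname{tr}M^{[rr]})\,\mathsf C^{[rr]}.$$
Since $\rho^2+\theta^{-2}=1$, the constant family $\theta^{-2}\mathsf C$ solves (1) up to $O(n^{-1/2}+\mu^2)=O(\mu)$. By Lemma 5 and positive definiteness of $\mathsf C$, we have $\Sigma_i^{1/2}=\theta^{-1}\mathsf C^{1/2}+O(\mu)$. Take $g_i=\mathsf C^{1/2}Y_i$, with $Y_i$ from Section 5.

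(b) By (a), $\max_i|\theta\sqrt n(\hat v_i-\rho v_i)-g_i|\le n^{-c/2}$ with probability tending to one. Apply the classical limit law for $\max_ig_i^2$.

(c) Cauchy–Schwarz gives $|\Psi(x)-\Psi(y)|\le Cn^{-1}|x-y|(|x|+|y|)$. By (2),
$$\Psi(\sqrt n\,\hat v)=\Psi(a+G)+\mathcal O(\mu_*).$$
Changing one $G_i$ changes $\Psi(a+G)$ by at most $C/n$. The bounded differences inequality gives $\Psi(a+G)=\mathbb E\Psi(a+G)+\mathcal O(n^{-1/2})$, which proves the estimate.

For synchronization, [CK, Section 5.1] verifies that, given the labels, the noise satisfies (A1) and is flat, after subtracting a multiple of the identity. Here $\mu=\sqrt{L/n}$. Apply (a) conditionally on the labels, and then apply bounded differences to the i.i.d. pairs consisting of a label and $g_i$.

It follows that the empirical law of $(nv_i\overline{v_j},\,n\hat v_i\overline{\hat v_j})$ converges weakly, in probability, to the limit law in [CK]. As shown there, the rounded loss is bounded and almost everywhere continuous under that law. Its empirical average therefore converges in probability. ∎

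**What is not settled.** I do not know whether the logarithm in (2) is needed. The exponent $1/3$ for degenerate covariances and the error rate in Theorem 2(a) are not claimed to be optimal. The example in Theorem 2(b) violates (ND), so under (ND) the uncentered statistic $n\hat v_i\overline{\hat v_j}$ may be universal beyond $\nu=1/4$.
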